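\documentclass[12pt]{article}
\title{A short proof of henselianity for dp-finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}

\begin{document}
\maketitle

\begin{abstract}
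  Johnson proved that a commutative ring of finite dp-rank is a finite
  product of henselian local rings.  His proof depends on the
  henselianity of dp-finite valued fields, and hence on the structure
  theory of dp-finite fields.  We give a direct proof by induction on
  dp-rank.  From model theory it needs only the basic properties of
  dp-rank and of Shelah expansions.  The henselianity of dp-finite
  valued fields comes out as a special case.
\end{abstract}

\section{Introduction}
All rings are commutative with 1 and may carry extra structure.
Definable sets may use parameters.  A structure is \emph{dp-finite} if
it has finite dp-rank.  We call a local ring $(R,\mm)$
\emph{henselian} if every $f \in R[x]$ with $f(0) \in \mm$ and $f'(0)
\notin \mm$ vanishes at some point of $\mm$.  We write $\Jac(R)$ for
the Jacobson radical of $R$.

\subsection{The theorem}
Johnson conjectured that every NIP ring is a finite product of
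henselian local rings \cite[Conjecture~1.2]{source}, and proved the
dp-finite case \cite[Theorems~1.3 and 5.9]{source}.  This is the
result we reprove.
\begin{theorem}[{= Theorem~\ref{main}}] \label{intro-main}
  Every dp-finite ring is a finite product of henselian local rings.
  Every dp-finite domain is a henselian local ring whose prime ideals
  form a chain.
\end{theorem}
The proof in \cite{source} first reduces to a domain with two maximal
ideals and infinite residue fields, following \cite{fpcase}.  It then
uses the theory of $W_n$-rings to obtain two incomparable externally
definable valuation rings.  These are ruled out by
\cite[Corollary~4.16]{dpf6}, which comes at the end of Johnson's
six-part series on dp-finite fields; see \cite{bourbaki} for a survey.
Most of the difficulty lies in that last citation, and we know of no
earlier proof that avoids this theory.

The proof below assumes no result from the series, and uses neither
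valuations nor breadth.  It therefore also gives a short proof of
\cite[Theorem~1.1]{dpf6}:
\begin{corollary}
  Every dp-finite valued field is henselian.
\end{corollary}

\subsection{The method}
The main task is to show that dp-finite domains are local.  Take a
counterexample $R$ of least dp-rank, and let $X = \{x - x^2 : x \in
\Jac(R)\}$.  Either $X$ is an additive group or $1 - 4X$ is a
multiplicative group.  From this group, two VC-dimension arguments
produce an infinite additive subgroup $V$ of $\Frac(R)$ that can be
named without raising the rank (Section~\ref{sec:groups}).  The ring
$A = \{a \in R : aV \subseteq V\}$ is again non-local, and it has a
non-zero ideal $I \subseteq X$.  The prime quotients of $A/I$ have
smaller rank than $R$, so $A/I$ is a product of local rings.  As $I
\subseteq X$, an idempotent of $A/I$ gives a quadratic equation with
too many roots in $R$ (Section~\ref{sec:domains}).

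Several ingredients have earlier sources.  The sets $\Delta(X)$ of
Section~\ref{sec:groups} are the basic neighborhoods of Johnson's
canonical topology \cite{dpm,dpf1,dpf2}.  Lemma~\ref{shift} is a finite
version of his argument that the infinitesimals form a group, and
Lemma~\ref{mult} is a weak form of his comparison of additive and
multiplicative infinitesimals.  Stabilizer rings, and the use of the
squaring and Artin--Schreier maps to exclude two maximal ideals, also
come from his work \cite{dpf1,dpf2,dpf5,dpf6}.  The passage from
domains to general rings follows the plan of \cite{fpcase}.  The
pigeonhole argument in Lemma~\ref{bounded} is due to Chen, Cheng, and
Tang \cite{cct} in learning theory, and was brought into model theory
by Bays, Kaplan, and Simon \cite{bks}.

What we add are two shortcuts.  Lemmas~\ref{definable} and
\ref{bounded} make $V$ externally definable without any structure
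theory.  The induction on rank in Section~\ref{sec:domains} then takes
the place of the analysis of field topologies in \cite{dpf5,dpf6}.

\section{Dp-rank and prime ideals} \label{sec:review}
This section collects standard material.  For the first fact, see
\cite[Chapter~4]{guide} and \cite{kou}.
\begin{fact} \label{rank}
  A dp-finite structure is NIP.  Its non-empty interpretable sets $X,
  Y$ have finite dp-rank, and the following hold.
  \begin{enumerate}
  \item $\dpr(X) > 0$ if and only if $X$ is infinite.
  \item $\dpr(X \cup Y) = \max(\dpr(X),\dpr(Y))$ and $\dpr(X \times Y)
    = \dpr(X) + \dpr(Y)$.
  \item Dp-rank does not increase on passing to a definable subset, a
    definable image, or a reduct.
  \item In a monster model, if $X$ is $C$-definable then $\dpr(X) =
    \max_{a \in X} \dpr(a/C)$.  Moreover, $\dpr(ab/C) \le \dpr(a/Cb) +
    \dpr(b/C)$.
  \end{enumerate}
\end{fact}
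A subset of $M^k$ is \emph{externally definable} if it is the trace of
a set definable in an elementary extension of $M$.  Naming all such
sets gives the \emph{Shelah expansion} $M^{\Sh}$.  The next fact is a
consequence of Shelah's quantifier elimination for $M^{\Sh}$
\cite[Proposition~3.23]{guide}.
\begin{fact}[{\cite[Observation~3.8]{ou}, \cite[Fact~3.1]{dehj}}] \label{shelah}
  If $M$ is dp-finite, then $\dpr(M^{\Sh}) = \dpr(M)$.
\end{fact}
The following observations can be found in \cite{dh,dehj}.
\begin{lemma} \label{basic}
  Let $R$ be a dp-finite ring.
  \begin{enumerate}
  \item Every prime ideal $\pp$ is externally definable.  Hence the
    ring $R/\pp$ has dp-rank at most $\dpr(R)$.
  \item $R$ has finitely many maximal ideals.  Hence $\Jac(R) \ne 0$
    if $R$ is a domain and not a field.
  \item If $R$ is a domain, then the interpretable set $\Frac(R)$ has
    the same dp-rank as $R$.
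  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The conditions ``$a \mid y$'' for $a \in R \setminus \pp$ and
  ``$a \nmid y$'' for $a \in \pp$ are finitely satisfiable, by products
  of elements outside $\pp$.  A realization $y$ defines $\pp$
  externally.

  (2) Given distinct maximal ideals $\mm_1,\ldots,\mm_k$, choose $a_i$
  lying in $\mm_i$ and in no other $\mm_j$.  Then $a_i$ divides
  $\prod_{j \in S} a_j$ exactly when $i \in S$, so NIP bounds $k$.

  (3) We may assume $R$ is $\aleph_1$-saturated.  An ict-pattern of
  finite depth in $\Frac(R)$ needs only countably many witnesses.
  These have a common denominator $r$, so the pattern lies in
  $r^{-1}R$, a definable copy of $R$.
\end{proof}
\begin{lemma} \label{product}
  Suppose a ring $R$ has finitely many maximal ideals, and $R/\pp$ is
  local for every prime $\pp$.  Then $R$ is a finite product of local
  rings.
\end{lemma}
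\begin{proof}
  Let $\mm_1,\ldots,\mm_k$ be the maximal ideals.  For $i \ne j$, no
  prime is contained in $\mm_i \cap \mm_j$, so the multiplicative set
  $(R \setminus \mm_i)(R \setminus \mm_j)$ contains 0.  Choose $x_{ij}
  \notin \mm_i$ with $x_{ij}x_{ji} = 0$, and put $x_i = \prod_{j \ne i}
  x_{ij}$.  Then $x_i \notin \mm_i$, while for $j \ne i$ we have
  $x_ix_j = 0$ and so $x_j \in \mm_i$.  Thus $u = \sum_i x_i$ is a unit,
  and the $x_i/u$ are orthogonal idempotents with sum 1.  The $i$th of
  them lies in every maximal ideal except $\mm_i$, so the corresponding
  factor is local.
\end{proof}

\section{Subgroups of full rank} \label{sec:groups}
This section is devoted to the following statement.
\begin{proposition} \label{key}
  Let $K$ be a field of finite dp-rank $n \ge 1$, in a countable
  language.  Let $H$ be a $\emptyset$-definable subgroup of $(K,+)$ or
  of $K^\times$, with $\dpr(H) = n$.  Then there are an
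  $\aleph_1$-saturated $L \equiv K$ and an infinite subgroup $V$ of
  $(L,+)$ with the following properties.
  \begin{enumerate}
  \item The expansion $(L,V)$ has dp-rank $n$.
  \item $aV \subseteq V$ for every $\emptyset$-definable $a \in L$.
  \item If $H$ is additive, then $V \subseteq H(L)$.  If $H$ is
    multiplicative, then $u \in H(L)$ whenever $u, u^{-1} \in 1 + V$.
  \end{enumerate}
\end{proposition}
Call a definable subset of $K$ \emph{big} if it has dp-rank $n$, and
\emph{small} otherwise.  The small sets form an ideal, preserved by
definable injections.  Write $X \subseteq^* Y$ if $X \setminus Y$ is
small.  ``Almost all'' means ``all outside a small set''.  We begin
with a familiar rank computation; compare \cite[Section~10.1]{tmin}.
\begin{lemma} \label{meet}
  After replacing $K$ with a suitable countable model of its theory,
  the following holds: for all big $X, Y \subseteq K$ there is $s \in
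  K^\times$ such that $X \cap (Y + s)$ is big.
\end{lemma}
\begin{proof}
  Work in a monster model, and let $X, Y$ be big and $C$-definable.
  Take $(a,b) \in X \times Y$ with $\dpr(ab/C) = 2n$, and put $s = a -
  b$.  Then $2n \le \dpr(a/Cs) + \dpr(s/C)$, so both terms equal $n$.
  Hence $s \ne 0$, and the $Cs$-definable set $X \cap (Y+s)$ is big,
  since it contains $a$.  Now take the union of an elementary
  $\omega$-chain of countable models, each containing such an $s$ for
  every pair of big sets defined over the previous one.
\end{proof}
Fix such a countable $K$ until the end of the section.
\begin{lemma} \label{definable}
  For each formula $\phi(x,y)$ over $K$, the set $\{b : \phi(K,b)
  \text{ is big}\}$ is definable in $K^{\Sh}$.
\end{lemma}
\begin{proof}
  List the big sets as $X_0, X_1, \ldots$.  Using Lemma~\ref{meet},
  choose $s_0, s_1, \ldots \in K$ so that every $\bigcap_{i \le k} (X_i
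  + s_i)$ is big.  By compactness, some $\alpha$ in an elementary
  extension lies in every $X_i + s_i$ and in no small $K$-definable
  set.  Then $\phi(K,b)$ is big if and only if $\phi(\alpha - s,b)$
  holds for some $s \in K$.
\end{proof}
For a big set $X$, let
\begin{equation*}
  \Delta(X) = \{t \in K : X \cap (X + t) \text{ is big}\}.
\end{equation*}
This set is symmetric, contains 0, and has a non-zero element by
Lemma~\ref{meet}.  We have $\Delta(aX + b) = a\Delta(X)$ for $a \ne 0$,
and $\Delta(X) \subseteq \Delta(Y)$ when $X \subseteq^* Y$.

Let $\cF$ consist of the sets $aH + b$, for $a \in K^\times$ and $b \in
K$, together with their complements.  Let $\cB$ be the collection of
big Boolean combinations of members of $\cF$, and put
\begin{equation*}
  \cN = \{\Delta(B) : B \in \cB\}.
\end{equation*}
The family $\cN$ is countable and closed under scaling by $K^\times$.
It is also downward directed: if $B \cap (B' + s)$ is big, then
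$\Delta(B \cap (B'+s)) \subseteq \Delta(B) \cap \Delta(B')$.  The group
$V$ will be the intersection of $\cN$ in a saturated extension.

The \emph{atoms} of a list of sets $G_1,\ldots,G_k$ are the $2^k$
intersections obtained by choosing $G_i$ or its complement for each
$i$.  The list is \emph{independent on} a big set $B$ if every atom has
big intersection with $B$.  The empty list is allowed.  If the $G_i$
come from a fixed definable family, NIP bounds the length of an
independent list.
\begin{lemma} \label{bounded}
  There is a subfamily $\cN_0 \subseteq \cN$, uniformly definable in
  $K^{\Sh}$, such that every member of $\cN$ contains a member of
  $\cN_0$.
\end{lemma}
\begin{proof}
  For $B \in \cB$, let $d(B)$ be the greatest length of a list from
  $\cF$ that is independent on $B$.  Choose $B_0 \in \cB$ with $d =
  d(B_0)$ least.  Consider big sets of the form
  \begin{equation*}
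    C = B_0 \cap F_1 \cap \cdots \cap F_\ell, \qquad F_i \in \cF.
  \end{equation*}
  Let $\cN_0$ consist of the $\Delta(C)$ for such $C$ with $\ell \le
  d2^d$.  This family is uniformly definable in $K^{\Sh}$ by
  Lemma~\ref{definable}.

  Let $B \in \cB$.  Translating $B$ does not change $\Delta(B)$, so we
  may assume that $B \cap B_0$ is big.  Writing $B$ in disjunctive
  normal form, we find a big $C \subseteq^* B$ of the displayed form.
  Choose one with $\ell$ least.  It suffices to show that $\ell \le
  d2^d$.

  Since $d(C) \ge d$, there are $G_1,\ldots,G_d \in \cF$ independent on
  $C$.  For each $i$ and each atom $E$ of this list, $B_0 \cap E \cap
  F_i$ contains $C \cap E$ and is big.  But $G_1,\ldots,G_d,F_i$ is not
  independent on $B_0$.  So for each $i$ there is an atom $E$ with $B_0
  \cap E \subseteq^* F_i$.  If $\ell > d2^d$, a single atom $E$ works
  for $d+1$ indices $i$.  Replace these $d+1$ sets $F_i$ by the $d$
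  members of $\cF$ whose intersection is $E$.  The resulting set $C'$
  satisfies $C \cap E \subseteq C' \subseteq^* C$, contradicting the
  minimality of $\ell$.
\end{proof}
\begin{lemma} \label{shift}
  For every $B \in \cB$ there are a big set $W$ and $U \in \cN$ such
  that $W + t \subseteq^* B$ for all $t \in U$.  Consequently, $U - U
  \subseteq \Delta(B)$.
\end{lemma}
\begin{proof}
  Take a longest list of translates of $B$ that is independent on $B$.
  Let $E_1,\ldots,E_m$ be the intersections of its atoms with $B$.
  Call $s \in K$ \emph{admissible} if every $(E_j + s) \cap B$ is big;
  for example, 0 is admissible.  Put
  \begin{equation*}
    T(s) = \{j : (E_j + s) \setminus B \text{ is big}\},
  \end{equation*}
  and choose an admissible $s$ with $|T(s)|$ greatest.  Some index
  $j_0$ is missing from $T(s)$, as otherwise $B - s$ could be added to
  the list.  Let $W = E_{j_0} + s$.

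  Choose $U \in \cN$ contained in $\Delta(D)$ for every big $D$ of the
  form $(E_j + s) \cap B$ or $(E_j + s) \setminus B$.  Let $t \in U$.
  For each such $D$, the set $D \cap (D + t)$ is a big subset of $E_j +
  s + t$ lying on the same side of $B$ as $D$.  Hence $s + t$ is
  admissible and $T(s+t) \supseteq T(s)$.  By maximality $j_0 \notin
  T(s+t)$, which says that $W + t \subseteq^* B$.

  Finally, if $t, t' \in U$ then $W + t \subseteq^* B \cap (B + t -
  t')$, so $t - t' \in \Delta(B)$.
\end{proof}
\begin{lemma} \label{mult}
  If $H$ is multiplicative, there is $U' \in \cN$ such that $u \in H$
  whenever $u, u^{-1} \in 1 + U'$.
\end{lemma}
\begin{proof}
  Take $W$ and $U$ from Lemma~\ref{shift} with $B = H$, and let $W'$ be
  the big set $\{1/w : 0 \ne w \in W\}$.  For fixed $t \in U$, both $w$
  and $w + t$ lie in $H$ for almost all $w \in W$.  So $1 + tv \in H$
  for almost all $v \in W'$.  Choose $c \ne 0$ with $W' \cap (W' - c)$
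  big, and put $U' = cU$.

  Suppose $u, u^{-1} \in 1 + U'$.  Write $u = 1 + ct$ and $u^{-1} = 1 -
  ct'$ with $t, t' \in U$.  Then $t = ut'$, and so
  \begin{equation*}
    1 + t(v + c) = u(1 + t'v).
  \end{equation*}
  For almost all $v \in W' \cap (W' - c)$, both $1 + t(v+c)$ and $1 +
  t'v$ belong to $H$.  Therefore $u \in H$.
\end{proof}
\begin{proof}[Proof of Proposition~\ref{key}]
  As $\cN$ is countable and directed, there is a chain $U_0 \supseteq
  U_1 \supseteq \cdots$ in $\cN_0$ such that every member of $\cN$
  contains some $U_i$.  Write $U_i = \theta(K,b_i)$ for a single
  formula $\theta$ of $K^{\Sh}$.  Let $L^*$ be an $\aleph_1$-saturated
  elementary extension of $K^{\Sh}$, let $L$ be its reduct to the
  original language, and put
  \begin{equation*}
    V = \bigcap_{i < \omega} \theta(L^*,b_i).
  \end{equation*}
  By saturation $V$ has a non-zero element.  Given $i$ and $a \in K$,
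  we have $U_j - U_j \subseteq U_i$ and $aU_j \subseteq U_i$ for large
  $j$, by Lemma~\ref{shift} and closure of $\cN$ under scaling.  These
  inclusions persist in $L^*$.  So $V$ is a non-zero $K$-vector space.
  In particular it is infinite and satisfies (2).  In the same way, (3)
  follows from $\Delta(H) \subseteq H$ in the additive case, and from
  Lemma~\ref{mult} in the multiplicative case.

  Any finite part of $\{\theta(v,y) : v \in V\} \cup \{\neg\theta(v,y)
  : v \in L \setminus V\}$ is satisfied by $b_i$ for large $i$.  Thus
  $V$ is externally definable in $L^*$.  Applying Fact~\ref{shelah} to
  $K$ and then to $L^*$ gives (1).
\end{proof}

\section{Dp-finite domains} \label{sec:domains}
\begin{theorem} \label{local}
  Every dp-finite domain is local.
\end{theorem}
\begin{proof}
  Suppose not.  Let $n$ be the least dp-rank of a non-local domain.
  Finite domains are fields, so $n \ge 1$.  Take a domain $R$ of
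  dp-rank $n$ with distinct maximal ideals $\mm_1, \mm_2$.

  Let $\qq$ be maximal among the ideals disjoint from the
  multiplicative set $(R \setminus \mm_1)(R \setminus \mm_2)$.  Then
  $\qq$ is a prime contained in $\mm_1 \cap \mm_2$.  The domain $R/\qq$
  is non-local, and has dp-rank $n$ by Lemma~\ref{basic}(1) and
  minimality.  Replacing $R$ with $R/\qq$, we may assume:
  \begin{equation}
    \text{for each non-zero } r \in R \text{ there are } x \in R
    \setminus \mm_1,\ y \in R \setminus \mm_2 \text{ with } xy \in
    rR. \tag{$\ast$}
  \end{equation}
  Choose $e \in \mm_1$ with $1 - e \in \mm_2$.  Let $K = \Frac(R)$,
  regarded as the structure $(K,+,\cdot,R,\mm_1,\mm_2,e)$.  It has
  dp-rank $n$ by Fact~\ref{shelah} and Lemma~\ref{basic}.  Put
  \begin{equation*}
    J = \Jac(R), \qquad X = \{x - x^2 : x \in J\} \subseteq J.
  \end{equation*}
  The ideal $J = \{x \in R : 1 + xR \subseteq R^\times\}$ is
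  $\emptyset$-definable and non-zero, so it has dp-rank $n$.  The map
  $x \mapsto x - x^2$ is injective on $J$, because
  \begin{equation}
    (x - x^2) - (y - y^2) = (x - y)(1 - x - y). \tag{$\dagger$}
  \end{equation}
  Hence $\dpr(X) = n$.  In characteristic 2, let $H$ be the additive
  group $X$.  Otherwise let $H = 1 - 4X = \{(1-2x)^2 : x \in J\}$, the
  group of squares of the multiplicative group $1 + 2J$.

  Apply Proposition~\ref{key} to $H$, and replace $K$ by $L$.  The
  properties above, including $(\ast)$, are preserved.  Now $K$ is
  $\aleph_1$-saturated, and there is an infinite additive subgroup $V$
  with $eV \subseteq V$ satisfying Proposition~\ref{key}(3).  We
  compute ranks of interpretable sets in $(K,V)$, which has dp-rank
  $n$.  Let
  \begin{equation*}
    A = \{a \in R : aV \subseteq V\}.
  \end{equation*}
  This is a definable subring of $R$ containing $e$.  It is not local,
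  as $e$ and $1 - e$ are non-units.

  \begin{step} \label{ideal}
    \emph{There is a non-zero ideal $I$ of $A$ with $I \subseteq X$.}
  \end{step}
  By minimality, $\dpr(A) = n$.  Since $\dpr(A \times V) > n$, addition
  $A \times V \to K$ is not injective.  So the ideal $A \cap V$ of $A$
  is non-zero.  So is $\Jac(A)$, by Lemma~\ref{basic}(2), and hence so
  is their intersection $I$.  In characteristic 2 we have $I \subseteq
  V \subseteq X$.  Otherwise, $1 + I$ is a multiplicative group inside
  $1 + V$, so $1 + I \subseteq H$.  Then $1 - 4I \subseteq 1 - 4X$, and
  again $I \subseteq X$.

  \begin{step} \label{drop}
    \emph{If $\pp$ is a non-zero prime of $A$, then $A/\pp$ is local.}
  \end{step}
  Let $A_0 \subseteq A$ be the subring generated by $e$.  It is
  countable, and it is infinite because it is a domain but not a field.
  By saturation there is $r \ne 0$ lying in $aJ$ for every non-zero $a
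  \in A_0$.  Take a non-zero $s \in \pp$.  By $(\ast)$ there are $x \in
  R \setminus \mm_1$ and $y \in R \setminus \mm_2$ with $xy \in rsR$.
  As $s \notin A_\pp^\times$, we can choose
  \begin{equation*}
    z \in \{x/y,\ sx/y\} \quad \text{with} \quad z \notin A_\pp^\times.
  \end{equation*}
  Consider the ideals $I_+ = A \cap zA$ and $I_- = A \cap z^{-1}A$ of
  $A$.  If $I_+ \not\subseteq \pp$ then $z^{-1} \in A_\pp$, and if $I_-
  \not\subseteq \pp$ then $z \in A_\pp$.  So $\pp$ contains $I_+$ or
  $I_-$.

  Neither ideal contains a non-zero $a \in A_0$.  Indeed, $xyR
  \subseteq asJ$ for such an $a$, and so
  \begin{align*}
    a \in I_+ &\implies a \in (x/y)R \implies ay^2 \in asJ \implies
    y^2 \in J \subseteq \mm_2, \\
    a \in I_- &\implies as \in (y/x)R \implies asx^2 \in asJ \implies
    x^2 \in J \subseteq \mm_1.
  \end{align*}
  Both conclusions are false.  Thus $A/I_+$ and $A/I_-$ are infinite.

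  Since $zI_- = I_+ = A \cap zA$, the map $(a,b) \mapsto a + zb$ induces
  a definable injection
  \begin{equation*}
    A/I_+ \times A/I_- \hookrightarrow K/I_+.
  \end{equation*}
  The ranks of the two factors are positive and have sum at most $n$,
  so both are less than $n$.  The ring $A/\pp$ is the quotient of one
  of the factors by a prime ideal.  By Lemma~\ref{basic}(1) it has
  dp-rank less than $n$, and by minimality it is local.

  \begin{step}
    \emph{The contradiction.}
  \end{step}
  Let $I$ be as in Step~\ref{ideal}.  By Step~\ref{drop} and
  Lemmas~\ref{basic}(2) and \ref{product}, $A/I$ is a finite product of
  local rings.  In each factor, $e$ or $1 - e$ is a unit.  Choose $f
  \in A$ with image 1 in the factors where $e$ is a unit, and image 0
  in the others.  Since $I \subseteq J$,
  \begin{equation*}
    f \in eA + I \subseteq \mm_1, \qquad
    1 - f \in (1-e)A + I \subseteq \mm_2.
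  \end{equation*}
  So neither $f$ nor $1 - f$ is in $J$.  But $f - f^2 \in I \subseteq
  X$, so $f - f^2 = x - x^2$ for some $x \in J$.  As $R$ is a domain,
  $(\dagger)$ gives $f = x$ or $1 - f = x$, a contradiction.
\end{proof}

\section{Dp-finite rings}
\begin{theorem} \label{main}
  Suppose $R$ is a ring of finite dp-rank.
  \begin{enumerate}
  \item $R$ is a finite product of henselian local rings.
  \item If $R$ is a domain, it is a henselian local ring and its prime
    ideals form a chain.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) By Lemma~\ref{basic}, Theorem~\ref{local}, and
  Lemma~\ref{product}, every dp-finite ring is a finite product of
  local rings.  The factors are quotients by principal ideals, so they
  are dp-finite.  It remains to see that a dp-finite local ring
  $(R,\mm)$ is henselian, for which we recall the usual argument.  Let
  $k = R/\mm$.

  Let $f = \sum_{i=0}^d c_ix^i \in R[x]$ with $c_0 \in \mm$ and $c_1
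  \notin \mm$.  We may assume $c_1 = 1$.  Then $y^d f(-c_0/y) = c_0
  h(y)$, where
  \begin{equation*}
    h(y) = y^d - y^{d-1} + \sum_{i=2}^d (-1)^i c_i c_0^{i-1} y^{d-i}
    \equiv y^{d-1}(y-1) \pmod{\mm}.
  \end{equation*}
  The ring $S = R[y]/(h)$ is free of rank $d$ over $R$.  So it is
  interpretable in $R$, hence dp-finite, hence a finite product of
  local rings $S_i$.  Each $S_i$ is a finitely generated projective
  module over the local ring $R$, and is therefore free.  The rings
  $S_i/\mm S_i$ are the local factors of
  \begin{equation*}
    S/\mm S \cong k[y]/(y^{d-1}) \times k[y]/(y-1),
  \end{equation*}
  so one of them is $k[y]/(y-1)$.  The corresponding $S_i$ has rank 1,
  and so $S_i \cong R$ as an $R$-algebra.  The image of $y$ in this
  factor is a root $\beta \in 1 + \mm$ of $h$.  Then $-c_0/\beta$ is a
  root of $f$ in $\mm$.

  (2) A domain has only one factor in (1).  Suppose $\pp_1, \pp_2$ are
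  incomparable primes.  The localization of $R$ at $R \setminus (\pp_1
  \cup \pp_2)$ is a domain with two maximal ideals.  It is
  interpretable in $R^{\Sh}$ by Lemma~\ref{basic}(1), and so it is
  dp-finite.  This contradicts Theorem~\ref{local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bourbaki} S.~Anscombe.  Shelah's conjecture and Johnson's
  theorem [after Will Johnson].  \emph{S\'eminaire Bourbaki},
  expos\'e 1186, 2021.

\bibitem{bks} M.~Bays, I.~Kaplan, and P.~Simon.  Density of
  compressible types and some consequences.  arXiv:2107.05197, 2021.

\bibitem{cct} X.~Chen, Y.~Cheng, and B.~Tang.  On the recursive
  teaching dimension of VC classes.  In \emph{Advances in Neural
  Information Processing Systems 29}, pages 2164--2171, 2016.

\bibitem{dh} C.~d'Elb\'ee and Y.~Halevi.  Dp-minimal integral domains.
  \emph{Israel J. Math.}, 246, 2021.  arXiv:2006.05755.

\bibitem{dehj} C.~d'Elb\'ee, Y.~Halevi, and W.~Johnson.  The
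  classification of dp-minimal integral domains.  arXiv:2405.21014,
  2024.

\bibitem{dpm} W.~Johnson.  The canonical topology on dp-minimal fields.
  \emph{J. Math. Log.}, 18(2), 2018.

\bibitem{dpf1} W.~Johnson.  Dp-finite fields I: infinitesimals and
  positive characteristic.  arXiv:1903.11322, 2019.

\bibitem{dpf2} W.~Johnson.  Dp-finite fields II: the canonical topology
  and its relation to henselianity.  arXiv:1910.05932, 2019.

\bibitem{dpf5} W.~Johnson.  Dp-finite fields V: topological fields of
  finite weight.  arXiv:2004.14732, 2020.

\bibitem{dpf6} W.~Johnson.  Dp-finite fields VI: the dp-finite Shelah
  conjecture.  arXiv:2005.13989, 2020.

\bibitem{fpcase} W.~Johnson.  Henselianity in NIP
  $\mathbb{F}_p$-algebras.  \emph{Model Theory}, 1(1), 2022.

\bibitem{source} W.~Johnson.  Dp-finite and Noetherian NIP integral
  domains.  arXiv:2302.03315, 2023.

\bibitem{tmin} W.~Johnson.  Definable groups and fields in t-minimal
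  theories.  arXiv:2605.06986, 2026.

\bibitem{kou} I.~Kaplan, A.~Onshuus, and A.~Usvyatsov.  Additivity of
  the dp-rank.  \emph{Trans. Amer. Math. Soc.}, 365(11):5783--5804,
  2013.

\bibitem{ou} A.~Onshuus and A.~Usvyatsov.  On dp-minimality, strong
  dependence and weight.  \emph{J. Symbolic Logic}, 76(3):737--758,
  2011.

\bibitem{guide} P.~Simon.  \emph{A Guide to NIP Theories}.  Lecture
  Notes in Logic 44.  Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
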